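\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Moduli of self-self-dual spaces]
{The moduli of self-self-dual spaces of polynomials are of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-self-dual spaces of polynomials encode the solutions of the Bethe
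equation of the Gaudin model of type $G_2$. They form an analog of the
Grassmannian, which plays the same role in type $A$. We prove that for
all large $n$ the moduli space of self-self-dual spaces with $n$ general
simple ramification points is of general type. In particular, these
solutions admit no rational parametrization.

It follows that in every large degree the variety of rational solutions
of the Hilbert--Cartan equation, or of almost complex 2-spheres in $S^6$,
has a component which is not unirational.
\end{abstract}

\maketitle

\section{Introduction}
Solutions of the Bethe equation of the Gaudin model come in families
called populations, see \cite{MV1}. For $sl_N$ a population is the same
thing as an $N$-dimensional space of polynomials. Suppose that each of the
points $z_1,\dots,z_n$ carries the vector representation and that these
points are allowed to move. Then the populations fill an open subset of a
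Schubert cell. Thus one can write down all solutions with free parameters:
choose $N$ polynomials and read off the $z_i$ from their Wronskian.

Borisov and Mukhin \cite{BM} found the objects which replace arbitrary
spaces of polynomials in type $G_2$. Let $V$ be a 7-dimensional space of
polynomials without base points. The greatest common divisor of the
Wronskians of $i$ elements of $V$ has the form
$T_1^{i-1}T_2^{i-2}\cdots T_{i-1}$, and the quotients of these Wronskians by it
are the divided Wronskians. If the divided 6-Wronskians fill $V$, then
$V$ carries a quadratic form. If, in addition, the divided Wronskians of
isotropic triples are exactly the squares of elements of $V$, then $V$ is
{\it self-self-dual}. Such spaces are in bijection with
$G_2$-populations.

For fixed $z_i$ the picture is now well understood. Populations are flag
varieties in every finite type \cite{F,MV2}, and the corresponding opers
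describe the spectrum of the Gaudin model \cite{R}. Lu and Mukhin \cite{LM}
assembled the self-self-dual spaces into a self-self-dual Grassmannian and
gave it a stratification parallel to that of the usual Grassmannian. One
may ask whether the parallel goes further, and the self-self-dual spaces
can also be written down with free parameters.

\medskip

We show that they cannot. Consider the self-self-dual spaces which
correspond to invariants in the $n$-th tensor power of the 7-dimensional
representation at general points $z_1,\dots,z_n$. We do not order the
points, and we identify spaces related by a M\"obius transformation. This
gives a moduli space of dimension $n-3$. Our main result,
Theorem \ref{main}, is that {\it for all sufficiently large $n$ every
component of this moduli space is of general type}. Hence a rational
family of self-self-dual spaces which contains a very general one
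consists of its M\"obius transforms. We do not determine the least
admissible $n$.

There is a differential-geometric reformulation. A self-self-dual space
defines a rational curve in the 5-dimensional quadric which is tangent to
Cartan's $G_2$-invariant field of 2-planes. In an affine chart this is a
solution of the Hilbert--Cartan equation $z'=(y'')^2$. By \cite{Br1} such
curves describe the almost complex 2-spheres in $S^6$; their variety was
studied in \cite{Fe}. Minimal 2-spheres in $S^4$ are given by
Bryant's formula in terms of two arbitrary rational functions \cite{Br2}.
Hilbert \cite{H} proved that the general solution of $z'=(y'')^2$ cannot be
expressed through an arbitrary function and its derivatives. Our theorem
shows that even the rational solutions of one fixed large degree have
no rational parametrization.

\medskip

The method is as follows. We identify the tangent space of the moduli
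space with a space of rational sections of the fifth power of the tangent
bundle of $\Pb^1$. This produces an explicit pluricanonical form. The
difficulty is that we have no control of the singularities of a
compactification. So we estimate the order of the form along an arbitrary
divisorial valuation. Such a valuation defines a tree of rational curves
with an oper on each component. The order is at least an explicit sum over
the edges of the tree minus the length of an obstruction module. The main
step is a bound for this length, again by a sum over the edges. It comes
from Wronskians of the obstructions, which are sextic differentials.

The degeneration is a form of the limit linear series of Eisenbud and
Harris \cite{EH}. The overall strategy, including the treatment of
symmetric configurations in the spirit of the Reid--Tai criterion, goes
back to Harris and Mumford \cite{HM}. The closest results known to us
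concern other moduli spaces: see Starr \cite{St} for rational curves on
hypersurfaces and Farkas and Mullane \cite{FM} for Hurwitz spaces.

\medskip

Section \ref{opers} contains the statement of the theorem and the
construction of two differential forms. Section \ref{degen} describes the
degenerations. In Section \ref{order} we estimate the order of the volume
form. In Section \ref{canonical} we finish the proof and pass to the
Hilbert--Cartan equation.

\section{Self-self-dual spaces and opers}\label{opers}
In this section we define the moduli space and compute its tangent space.

\subsection{The moduli space}
Consider the variety of self-self-dual spaces $V$ of polynomials of degree
at most $n+6$ such that
$$T_1=1,\qquad T_2=\prod_{i=1}^n(x-z_i),\qquad z_i\ne z_j .$$
Such a $V$ is a linear series of degree $n+6$ on $\Pb^1$ which is
unramified at infinity. Let $\mc Y$ be any irreducible component on which
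the map $V\mapsto T_2$ is dominant. Such components exist for $n\ge2$.
Indeed, the $n$-th tensor power of the 7-dimensional representation has
non-zero invariants, and for generic $z_i$ the Bethe Ansatz in it is
complete \cite{LM}. The group $PGL_2$ acts birationally on $\mc Y$. Let
$\mc M$ be a birational quotient.

\begin{theorem}\label{main}
There exists $n_0$ such that for all $n\ge n_0$ and every choice of
$\mc Y$ the variety $\mc M$ has dimension $n-3$ and is of general type.
\end{theorem}

\subsection{Opers}
Let $G$ be the group of type $G_2$, $B$ a Borel subgroup, and $\g$ the Lie
algebra of $G$ with the Killing form $(\ ,\ )$. Let $\beta_1$ be the short
and $\beta_2$ the long simple root. Let $f=f_1+f_2$, $2\rho^\vee$, $e$ be
a principal $sl_2$-triple, and let $e_{\max}$ be a highest root vector.

By an {\it oper} over a field containing $\C$ we mean a rational
$G$-valued function $Y(x)$ such that
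\begin{equation}\label{DS}
Y^{-1}Y'=f+u_2(x)\,e+u_6(x)\,e_{\max}.
\end{equation}
We recall some standard facts, see \cite{BD}. Every rational map to $G/B$
which is tangent to the sum of the two simple root directions, but not to
one of them, has a unique lift of this form. In the 7-dimensional
representation \eqref{DS} is equivalent to a scalar operator of order 7.
Its coefficient of $\partial^5$ is a non-zero multiple of $u_2$. Its
coefficient of $\partial$ is a non-zero multiple of $u_6$ plus a
differential polynomial in $u_2$. A M\"obius change of coordinate
preserves $u_2dx^2$ and $u_6dx^6$. It multiplies $Y$ on the right by a
function with values in the Borel subgroup of the principal $PGL_2$. For
$x=y+\delta\tilde x$ this factor is $\delta^{-\rho^\vee}$.

Let $V\in\mc Y$ and let $(y_1,y_2)$ be a pair in its population. By
\cite[Section 5]{BM}, the space $V/T_2$ is the kernel of the product of
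the operators $\partial-g'/g$, where $g$ runs from right to left through
$$g_2g_3,\ g_2,\ g_3,\ 1,\ g_3^{-1},\ g_2^{-1},\ (g_2g_3)^{-1};
\qquad g_2=\frac{y_2}{y_1T_2},\quad g_3=\frac{y_1^2}{y_2}.$$
These are the eigenvalues of an element of the maximal torus of $G$. So
the product is the scalar form of a Miura oper, and $V$ defines an oper
$Y$, unique up to a constant left factor.

Let $\Theta$ be the tangent bundle of $\Pb^1$. For $X\in\g$ we have a
rational section of $\Theta^5$,
$$\theta_X=(X,\Ad(Y)e_{\max})\,\partial_x^5 .$$
For positive integers $a,b$, let $\mu$ be the coweight with
$\beta_1(\mu)=a$, $\beta_2(\mu)=b$. The values of the positive roots on
$\mu$ form the set
$$H=\{a,\ b,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b\}.$$
We also put
$$S=\sum_{\beta>0}\beta(\mu)=10a+6b,\qquad c=6a^2+6ab+2b^2-14 .$$

\begin{lem}\label{local}
Let $Y$ be an oper over an algebraically closed field. There are positive
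integers $a,b$, a constant $g\in G$ and a $G$-valued function $P$ regular
at $x=0$ such that
\begin{equation}\label{form}
Yx^{-\rho^\vee}=g\,x^{-\mu}P(x).
\end{equation}
Moreover, the following holds at $x=0$.
\begin{enumerate}
\item The vanishing sequence of the associated linear series is
$0$, $a$, $a+b$, $2a+b$, $3a+b$, $3a+2b$, $4a+2b$.
\item A fixed constant multiple $q$ of $u_2$ has the expansion
$c\,x^{-2}+O(x^{-1})$.
\item For each $j\in H\cup\{0\}$ some $\theta_X$ has order exactly $5-j$.
\item If $(a,b)=(1,2)$, then the polar parts of the $\theta_X$ form a line
spanned by a polar part of order two.
\end{enumerate}
\end{lem}
\begin{proof}
Write $YB=gZB$, where $Z$ is a power series with values in the lower
unipotent subgroup and $Z(0)=1$. Then
$Z^{-1}Z'=x^{a-1}h_1f_1+x^{b-1}h_2f_2$ with units $h_1,h_2$. This defines
$a,b$ and gives (1). The function $x^\mu Zx^{-\mu}$ is regular. The
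logarithmic derivative of $Zx^{-\mu}$ is $(h_1f_1+h_2f_2-\mu)/x$. A regular
$B$-valued gauge transformation brings it to the form
$(f-\rho^\vee+*\,e+*\,e_{\max})/x$ with regular coefficients. The
uniqueness of \eqref{DS} now gives \eqref{form}. The residue of this
connection is conjugate to $-\mu$, and $c$ is proportional to
$(\mu,\mu)-(\rho^\vee,\rho^\vee)$. This gives (2).

Up to a unit, $\Ad(g^{-1}Y)e_{\max}=x^{5-3a-2b}\Ad(Z)e_{\max}$. There is
exactly one way to descend from the highest root to a positive root
$\beta$ by subtracting simple roots. So the leading term of the
$\beta$-component is a single iterated integral of monomials, and its
order is exactly $5-\beta(\mu)$. The Cartan component has order 5, because
the two ways to reach it end in the two simple coroots. The negative root
components have larger orders. This gives (3) and (4).
\end{proof}

We call $(a,b)$ the {\it type} of the point. For $V\in\mc Y$ the points
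$z_i$ have type $(1,2)$ and all other points have type $(1,1)$.

\subsection{The tangent space}
Let $Y$ be an oper with $n$ points $z_i$ of type $(1,2)$ and all other
points of type $(1,1)$. Let $\mc V$ be the space of rational sections of
$\Theta^5$ which are regular outside the $z_i$ and whose polar part at each
$z_i$ is that of some $\theta_X$. Let $p_i(\ep)$ be the coefficient of
$(x-z_i)^{-2}$ in $\ep\in\mc V$. We have an exact sequence
\begin{equation}\label{seq}
0\to H^0(\Pb^1,\Theta^5)\to\mc V\xrightarrow{\ p\ }
\bigoplus_i\Theta^7_{z_i}\to0,
\end{equation}
so $\dim\mc V=n+11$.

Let $D$ be a $\C$-linear derivation of the field of constants. We extend
it by $Dx=0$ and set
$$\ep_D=(DY\cdot Y^{-1},\Ad(Y)e_{\max})\,\partial_x^5 .$$
This section does not change if we add a multiple of $\partial_x$ to $D$,
or if we compute $DY\cdot Y^{-1}$ from another lift of $YB$. Replacing $Y$
by $gY$ changes it by some $\theta_X$. Apply $D+(Dz_i)\partial_x$ to the
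formula \eqref{form} at $z_i$. We get $\ep_D=\theta_X+O((x-z_i)^5)$ with
$X=Dg\cdot g^{-1}$. Thus $\ep_D\in\mc V$.

\begin{lem}\label{tangent}
If $\ep_D=0$, then $D$ moves the curve $YB$ by an infinitesimal M\"obius
transformation. For $n\ge3$ the map $X\mapsto\theta_X$ is injective, and
$D\mapsto\ep_D$ identifies the generic tangent space of $\mc M$ with
$\mc V/\theta(\g)$. In particular $\dim\mc M=n-3$.
\end{lem}
\begin{proof}
Let $\xi=Y^{-1}DY$. By \eqref{DS}, $\xi'+[Y^{-1}Y',\xi]$ has no
components of negative height. If $\ep_D=0$, the component of $\xi$ of
height $-5$ vanishes. Then the components of heights $-4,-3,-2$ vanish in
turn, and the component of height $-1$ is $\eta f$ for a rational
function $\eta$. So $YB$ moves along the vector field $\eta\partial_x$.
Since $a=1$ everywhere, the associated curve in $\Pb^6$ is immersed.
Therefore $\eta\partial_x$ has no poles.

In the same way, if $\theta_X=0$ then $X$ acts on the curve by a regular
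vector field. This field vanishes at all $z_i$, so it is zero and $X=0$.
Thus the tangent space injects into $\mc V/\theta(\g)$, which has
dimension $n-3$. On the other hand, $\mc M$ dominates $M_{0,n}/S_n$.
\end{proof}

\subsection{Two differential forms}
Let $\vol$ be the volume form on $\mc V$ which is the wedge product of
$p_1,\dots,p_n$ and of the 11 coefficients of the polynomial part. We
divide it by a fixed volume form on $\g$ and put
$$\Omega=\frac{\vol}{\vol_\g}\,\Delta^{-14/(n-1)},\qquad
\Delta=\prod_{i<j}(z_i-z_j).$$
By \eqref{seq}, a M\"obius transformation $\varphi$ multiplies $\vol$ by
$\prod\varphi'(z_i)^7$. It multiplies $\Delta^2$ by
$\prod\varphi'(z_i)^{n-1}$. So $\Omega^{\otimes2(n-1)}$ is a non-zero
rational pluricanonical form on $\mc M$. We treat $\Omega$ as its formal
root.

Next, write $q=\sum_i\big(12(x-z_i)^{-2}+q_i(x-z_i)^{-1}\big)$ and set
$$\alpha=\sum_iq_i\,dz_i+\frac{24}{n-1}\,d\log\Delta .$$
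This is the classical form of accessory parameters. It is invariant under
$S_n$ and $PGL_2$. Since $q\,dx^2$ is regular at infinity, we have
$\sum q_i=0$, $\sum q_iz_i=-12n$ and $\sum q_iz_i^2=-24\sum z_i$. Hence
$\alpha$ vanishes on the $PGL_2$-orbits and is a rational 1-form on
$\mc M$.

\section{Degenerations}\label{degen}
From now on $n\ge5$. We fix a smooth projective model of $\mc M$ and a
prime divisor $E$ on it. In this section we attach to $E$ a metric tree
with a type on each edge.

\subsection{The tree}
Choose coordinates $t,y_1,\dots,y_{n-4}$ at the generic point of $E$ so
that $E=\{t=0\}$. Let $\Bbbk$ be the algebraic closure of $\C(E)$. We
embed
$$\C(\mc M)\subset K=\Bbbk((t))\subset F=\Bbbk((t^{\mathbb R})),$$
with $y_s\in\Bbbk$. The field $F$ of Hahn series is algebraically closed.
Let $O$ be its valuation ring, $\mathfrak m$ the maximal ideal, and
$|\cdot|=\exp(-\ord)$. Lengths of finitely presented torsion $O$-modules
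are normalized by $\len(O/t^\ell O)=\ell$.

The derivations $D_0=t\partial_t$ and $D_s=\partial/\partial y_s$ act on
$F$. They do not increase absolute values, and $D_0O\subset\mathfrak m$. We
have
\begin{equation}\label{logord}
1+\ord_E\Omega=\ord\Omega(D_0,\dots,D_{n-4}).
\end{equation}
The group $PGL_2$ acts generically freely on $\mc Y$, and its torsors over
$K$ are trivial. So the generic point of $\mc M$ is represented by an oper
$Y$ over $K$.

Closed discs $\zeta\subset F$ of positive radius are points of the
Berkovich line, which is a metric tree. An {\it adapted coordinate} at
$\zeta$ is a M\"obius coordinate in which $\zeta$ is the Gauss point. We
write $|\cdot|_\zeta$ for the Gauss norm. For sections of powers of
$\Theta$ it is computed in an adapted coordinate. The {\it directions} at
$\zeta$ are the points of the reduction $\Pb^1_\Bbbk$.

Let $\Gamma$ be the finite tree spanned by the points at which the $z_i$
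occupy at least three directions. It is the dual graph of the stable
reduction of $(\Pb^1,z_1,\dots,z_n)$. The points at which no direction
contains more than $n/2$ of the $z_i$ form a vertex or an edge of
$\Gamma$. We call this vertex, or the midpoint of this edge, the
{\it root}. Unless stated otherwise, $x$ is a coordinate over $F$ which is
adapted at the root and in which all $z_i$ are in $O$.

An edge $N$ of $\Gamma$, or of a subdivision of $\Gamma$, has a length
$\ell_N$, an outer end $N^+$ and an inner end $N^-$. Here $N^-$ is the end
farther from the root. Let $k_N$ be the number of the $z_i$ in the disc
$N^-$. Then $2\le k_N\le n/2$. We put
$$\kappa_N=\frac{k_N(n-k_N)}{n-1}.$$
The open annulus between $N^+$ and $N^-$ contains none of the $z_i$. We
denote by $\Res_N$ the residue of a 1-form on this annulus.

\subsection{Frames}
A {\it frame} at $\zeta$ is an element $g_\zeta\in G(F)$ such that, in an
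adapted coordinate, $g_\zeta^{-1}Y$ is integral for the Gauss norm. It is
unique up to $G(O)$. So the lattice $\g_\zeta=\Ad(g_\zeta)\g(O)$ is well
defined, and $|\theta_X|_\zeta\le1$ for $X\in\g_\zeta$.

\begin{lem}\label{frames}
A frame exists at every $\zeta$, and the reduction of $g_\zeta^{-1}Y$ is
an oper over $\Bbbk$. A direction which contains none of the $z_i$ has type
$(1,1)$. A direction which contains exactly one has type $(1,2)$.
\end{lem}
\begin{proof}
Use an adapted coordinate. The scalar operator has rational solutions, so
it is a product of factors $\partial-h'/h$ with rational $h$. Since
$|h'/h|_\zeta\le1$, we get $|u_2|_\zeta,|u_6|_\zeta\le1$. Take $y\in O$ in
a direction without $z_i$. The Taylor series of $u_2,u_6$ at $y$ are
integral. Since $\mathbb Q\subset O$, so is that of $Y(y)^{-1}Y(x)$. Thus
$Y(y)$ is a frame. In the two kinds of directions the reduction of $q$
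shows that $c=0$ and $c=12$ respectively. This determines the type.
\end{proof}

\begin{lem}\label{subdiv}
There is a finite subdivision of $\Gamma$ such that every edge $N$ has a
type $(a,b)$ with the following properties.
\begin{enumerate}
\item For some $g\in G(F)$, the element $g\,t^{-\ell\mu}$ is a frame at
the point of $N$ at distance $\ell$ from $N^+$.
\item At all points of $N$ the directions along $N$ have type $(a,b)$.
\item We have $2a+b-3\le k_N$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\zeta\in\Gamma$ and a direction at $\zeta$. We may assume that it is
$x=0$ in an adapted coordinate. By \eqref{form} for the reduced oper,
there is a frame $g$ such that $x^\mu g^{-1}Yx^{-\rho^\vee}$ is integral at
$\zeta$ and has a reduction which is regular at $0$. Such a function
remains integral on a short segment in this direction. This gives (1) on
the segment, and compactness gives the subdivision. The type of a
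direction is determined by the relative position of nearby frames, and
$-\mu$ is conjugate to $\mu$. This gives (2).

Put $m=2a+b-3$. A point has ramification weight $7m$ in the reduced linear
series. By the Pl\"ucker formula this series has degree $6+\sum m$, where
the sum is over all directions. The degree is at least the last vanishing
order at infinity, which is $6+2m(\infty)$. So $m(\infty)$ is at most the
sum of $m$ over the other directions. Now (3) follows from
Lemma \ref{frames} by induction from the leaves.
\end{proof}

We fix such a subdivision and write $H_N,S_N,c_N$ for the data of the type
of $N$. By (1),
\begin{equation}\label{lattices}
\len\frac{\g_{N^+}+\g_{N^-}}{\g_{N^-}}=S_N\ell_N,\qquad
\g_\zeta\subset\g_{N^+}+\g_{N^-}\quad(\zeta\in N).
\end{equation}

\subsection{The residue of $\alpha$}
\begin{lem}\label{residue}
The form $\alpha$ has at most a logarithmic pole along $E$, and
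$$\Res_E\alpha=\sum_N(c_N-12\kappa_N)\ell_N .$$
\end{lem}
\begin{proof}
Let $D$ be one of the $D_s$. For a vertex $v$ with center $x_v$ and
distance $d_v$ from the root, put $\delta_v=t^{d_v}$ and
$\eta_v=Dx_v+(x-x_v)D\delta_v/\delta_v$. At the root we take $x_v=0$, so
that $\eta_v=0$. For any $y$ in the disc $v$ we have
$$Dy-\eta_v(y)=\delta_v\,D\big((y-x_v)/\delta_v\big).$$
This lies in $\delta_vO$, and in $\delta_v\mathfrak m$ if $D=D_0$.

Let $v(i)$ be the smallest vertex disc which contains $z_i$. Then
$$\sum_i\Res_{z_i}q\,\eta_{v(i)}dx=
\sum_N\Res_Nq\,(\eta_{N^-}-\eta_{N^+})dx .$$
The bound $|q\,dx^2|_\zeta\le1$ shows that $\delta_{v(i)}q_i$ and
$\delta_{N^+}\Res_Nq\,dx$ lie in $O$. Also
$\Res_Nq\,(x-x_{N^-})dx\equiv c_N$ modulo $\mathfrak m$. It follows that
$\sum q_iDz_i\in O$, and that modulo $\mathfrak m$
$$\sum_iq_iD_0z_i+12\sum_id_{v(i)}\equiv\sum_Nc_N\ell_N .$$
It remains to use $\sum d_{v(i)}=\sum k_N\ell_N$ and
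$\ord\Delta=\sum\binom{k_N}2\ell_N$.
\end{proof}

\section{The order of the volume form}\label{order}
In this section we give a lower bound for the number
$$A(E)=1+\ord_E\Omega+\tfrac25\Res_E\alpha .$$
The main term is expressed through
$$o_N=\tfrac{11}5\kappa_N+\psi_N,\qquad\text{where}\quad
\psi=15-S+\tfrac25c .$$

\subsection{The lattice of tangent vectors}
For a lattice $L\subset\mc V$, let $\cov L$ be the order of the value of
$\vol$ on a basis of $L$. A family $(X_v)$ of elements of $\g(F)$, indexed
by the vertices, is called {\it admissible} if
$$X_{\rm root}\in\g_{\rm root},\qquad
X_{N^-}-X_{N^+}\in\g_{N^+}+\g_{N^-}\quad\text{for all }N.$$
Let $\mc N$ be the module of admissible families modulo
$\bigoplus\g_v$. By \eqref{lattices}, $\len\mc N=\sum S_N\ell_N$. Define
\begin{equation}\label{L}
L=\{\ep\in\mc V\ :\ |\ep-\theta_{X_v}|_v\le1\text{ for all $v$, for
some admissible }(X_v)\}.
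\end{equation}

\begin{lem}\label{inL}
The lattice $L$ contains $\theta(\g_{\rm root})$. For every $s$ it
contains a representative of $\ep_{D_s}$ modulo $\theta(\g)$.
\end{lem}
\begin{proof}
For the first claim take constant families. For the second, put
$X_v=D_sg_v\cdot g_v^{-1}$. To compute $\ep_{D_s}$ we may extend $D_s$ so
that it kills an adapted coordinate at $v$. This extension preserves
integrality at $v$, hence $|\ep_{D_s}-\theta_{X_v}|_v\le1$. By the Cartan
decomposition, $g_{N^-}=g_{N^+}h_1h_0h_2$ with $h_1,h_2\in G(O)$ and $h_0$
in the torus. The logarithmic derivatives of the $h_i$ are integral, so
$X_{N^-}-X_{N^+}\in\g_{N^+}+\g_{N^-}$. Now subtract $X_{\rm root}$ from all
$X_v$.
\end{proof}

Let $\mc X$ be the semistable model of $\Pb^1$ over $O$ whose components
correspond to the vertices. Let $\omega$ be its dualizing sheaf and
$\mc T=\omega^{-5}$. Let $\mc K\subset\mc T(2\sum z_i)$ be the subsheaf
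defined by the same conditions on polar parts as $\mc V$.

An admissible family defines a section of $\mc K\otimes F/O$. On the
component $v$ it is $\theta_{X_v}$. Near the node $N$ it is $\theta_X$ for
any $X\in(X_{N^+}+\g_{N^+})\cap(X_{N^-}+\g_{N^-})$. The connecting
homomorphism then gives a map $\mc N\to H^1(\mc X,\mc K)$. We call its
cokernel $C$ the {\it obstruction module}.

\begin{prop}\label{first}
We have $A(E)\ge\sum o_N\ell_N-\len C$. If $\Gamma$ is a segment, then
$C=0$.
\end{prop}
\begin{proof}
For $\mc F=\mc T,\mc K$ put $h(\mc F)=\cov H^0(\mc F)+\len H^1(\mc F)$.
The model $\mc X$ is obtained from $\Pb^1_O$ by successive blow-ups of
ideals $(\tilde x,t^{\ell_N})$ at smooth points. Under such a blow-up the
derived direct image of the new $\mc T$ is the old $\mc T$ times
$(\tilde x,t^{\ell_N})^5$. This ideal has colength $15\ell_N$. So
$h(\mc T)=15\sum\ell_N$.

The map $p$ embeds $\mc K/\mc T$ into $L_0=\bigoplus_it^{7d_{v(i)}}O$.
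Hence $h(\mc K)\ge\sum(7k_N+15)\ell_N$. The module $L/H^0(\mc K)$ is a
quotient of the kernel of $\mc N\to H^1(\mc K)$. Therefore
$$\cov L\ge h(\mc K)-\len\mc N-\len C\ge
\sum(7k_N+15-S_N)\ell_N-\len C .$$
The form $\vol_\g$ is a unit on $\g_{\rm root}$. The factor
$\Delta^{-14/(n-1)}$ replaces $7k_N$ by $7\kappa_N$. The inequality now
follows from \eqref{logord} and Lemmas \ref{residue} and \ref{inL}.

The module $C$ is a quotient of $H^1(\mc T)$. If $\Gamma$ is a segment,
then $\mc T$ has non-negative degree on each component, so
$H^1(\mc T)=0$.
\end{proof}

\subsection{Obstructions as sextic differentials}
Let $M=\operatorname{Hom}(C,F/O)$. It has the same length as $C$. By Serre
duality, $M\subset H^0(\mc X,\omega^6\otimes F/O)$. Thus $\chi\in M$ is
given locally on $\mc X$ by a rational sextic differential, modulo integral
ones. A representative near the node $N$ has no poles in the annulus of
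$N$.

Let $\zeta\in\Gamma$ and suppose that $|\chi|_\zeta>1$. Rescale $\chi$ to
have norm one and reduce. We get a sextic differential $\bar\chi$ on
$\Pb^1_\Bbbk$, which we call the {\it leading term} of $\chi$. It does not
depend on the representative, and it has poles only in directions along
$\Gamma$.

We define the {\it exponent} of a differential $\bar\chi(x)dx^6$ at a
finite point to be $\ord\bar\chi(x)+6$, and at infinity to be
$\deg\bar\chi(x)+6$. Here infinity is the direction towards the root. In
both cases the exponent is the rate of growth of $\log|\chi|_\zeta$ as the
disc $\zeta$ grows. Note that a differential which is regular at infinity
has a negative exponent there.

\begin{lem}\label{gaps}
Let $\zeta\in N$, $\zeta\ne N^-$. The exponent of a leading term at
$\zeta$ in the direction of $N^-$ is not in $H_N\cup\{0\}$.
\end{lem}
\begin{proof}
Let $X$ be in $\g_{N^+}$ or in $\g_{N^-}$. Put $X_v=X$ for the vertices
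inside the disc $N^-$ and $X_v=0$ for the others. This family is
admissible. Its class in $H^1(\mc K)$ is given by the cocycle which is
$\pm\theta_X$ on one branch of the node $N$ and zero on the other. The
pairing of this class with $\chi$ is $\pm\Res_N\chi\theta_X$. Hence
$\Res_N\chi\theta_X\in O$. By \eqref{lattices} the same holds for all
$X\in\g_\zeta$. So for the reduced oper all 1-forms
$\bar\chi\bar\theta_X$ have zero residue in the direction of $N^-$. If the
exponent were in $H_N\cup\{0\}$, one of them would have a simple pole by
Lemma \ref{local}(3).
\end{proof}

\subsection{Wronskians of sextic differentials}
For a finite set of integers $W=\{j_1<\dots<j_r\}$ define
$$\la(W)=\sum_{s=1}^r(s+5-j_s)_+,\qquad
\Phi(W)=\min_{W'\subset W}\big(7\,|W\setminus W'|+\la(W')\big),$$
where $y_+=\max(y,0)$. Equivalently, $\la(W)$ is the maximum of
\begin{equation}\label{deficit}
\tfrac12|J|(|J|+11)-\sum_{j\in J}j
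\end{equation}
over all subsets $J\subset W$. In particular $\la$ increases with $W$.

\begin{lem}\label{vertex}
Let $U$ be a finite-dimensional space of rational sextic differentials on
$\Pb^1$ with no finite poles outside $x_1,\dots,x_l$. Let $W_i$ and
$W_\infty$ be the sets of exponents of $U$ at $x_i$ and at infinity. Then
$\Phi(W_\infty)\le\sum_i\Phi(W_i)$.
\end{lem}
\begin{proof}
Given $J\subset W_\infty$, take a subspace of $U$ whose set of exponents
at infinity is $J$. The degree of its Wronskian is the negative of
\eqref{deficit}. The order of this Wronskian at $x_i$ is at least
$-\la(W_i)$, and it has no other finite poles. Hence
$\la(W_\infty)\le\sum\la(W_i)$.

Let $W_i'\subset W_i$ realize $\Phi(W_i)$. Choose a subspace
$U_i\subset U$ whose set of exponents at $x_i$ is $W_i'$. The intersection
of the $U_i$ has codimension at most $\sum|W_i\setminus W_i'|$. Apply the
inequality for $\la$ to this intersection.
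\end{proof}

For a type $(a,b)$, let $\gamma$ be the largest integer such that the set
\begin{equation}\label{gamma}
\{1,\dots,\gamma-8\}\cup\big(H\cap[1,\gamma-1]\big)
\end{equation}
has at most four elements. Clearly $\gamma\le12$.

\begin{lem}\label{insert}
Let $j\notin W$. If $j<0$, then $\Phi(W\cup\{j\})=\Phi(W)+7$. If
$W\cup\{j\}$ consists of positive integers outside $H$, then
$$\Phi(W\cup\{j\})\le\Phi(W)+(\gamma-j)_+ .$$
\end{lem}
\begin{proof}
Adding a negative number to $J$ increases \eqref{deficit} by at least 7.
This gives the first claim.

Let $W''$ be a finite set of positive integers, and let
$m_1<m_2<\dots$ be the positive integers outside it. Then
$\la(W'')=\sum_{s=1}^5(m_s-s)$. It follows that for $i\in W''$
$$\la(W'')-\la(W''\setminus\{i\})=(m_5-i)_+ .$$
Let $W'$ realize $\Phi(W)$. Put $W''=W'\cup\{j\}$ and $i=\min W''$. Use
the subsets $W''$ and $W''\setminus\{i\}$ in the definition of
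$\Phi(W\cup\{j\})$. We get
$$\Phi(W\cup\{j\})\le\Phi(W)+(\gamma'-j)_+,\qquad\gamma'=\min(m_5,i+7).$$
The set \eqref{gamma} formed with $\gamma'$ consists of numbers which are
less than $m_5$ and lie outside $W''$. So it has at most four elements,
and $\gamma'\le\gamma$.
\end{proof}

Here are the values for all types with $2a+b\le8$. The last row is
$$R=\sum_{0<j<\gamma,\ j\notin H}j(\gamma-j).$$
\begin{equation}\label{table}
\begin{array}{c|rrrrrrrrrrrr}
a&1&1&1&2&1&2&1&2&3&1&2&3\\
b&1&2&3&1&4&2&5&3&1&6&4&2\\ \hline
5\psi&-5&-11&-9&-7&1&-1&19&13&15&45&35&33\\
\gamma&5&5&6&7&7&8&8&8&9&9&8&8\\
R&0&0&8&18&22&44&43&35&60&72&44&42
\end{array}
\end{equation}

On the edges with $k_N\le3$ we use a simpler function than $\Phi$. Put
$(w_1,\dots,w_5)=(7,5,5,3,3)$ and $w_j=0$ for $j\ge6$. For a finite set of
positive integers let $\phi(W)=\sum_{j\in W}w_j$. By Lemma \ref{subdiv}(3),
only the first six types of the table occur on such edges. For these types
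$\gamma-j\le w_j$ whenever $1\le j\le5$ and $j\notin H$. Also $\Phi$
vanishes on subsets of $[6,\infty)$. So Lemma \ref{insert} gives
\begin{equation}\label{compare}
\Phi(W)\le\phi(W)\qquad\text{for }W\subset\Z_{>0}\setminus H .
\end{equation}
For the same six types the numbers $R'=\sum_{j>0,\,j\notin H}jw_j$ are
$$0,\quad0,\quad10,\quad12,\quad25,\quad37 .$$
We set $Q_N=R'/7$ if $k_N\le3$ and $Q_N=R/7$ if $k_N\ge4$.

\subsection{The length of the obstruction module}
\begin{prop}\label{second}
We have $\len C\le\sum Q_N\ell_N$.
\end{prop}
\begin{proof}
First we refine the subdivision. Near each node choose representatives of
generators of $M$. They span a free $O$-module of finite rank. At a point
$\zeta$ of the edge this module has a basis $\chi_1,\chi_2,\dots$ which is
orthogonal for $|\cdot|_\zeta$. Fix a direction along the edge. By adding
to each $\chi_s$ multiples of basis elements of larger or equal norm, we
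make the exponents in this direction distinct. Then on a short segment the
$\chi_s$ have distinct dominant monomials, so they remain orthogonal.

By compactness we may thus assume that each edge $N$ has a basis which is
orthogonal at all its points, and that
$$\log|\chi_s|_{N^+}=\log|\chi_s|_{N^-}+j_s\ell_N$$
with distinct integers $j_s$. For $\tau>0$ put
$$W_N^\pm(\tau)=\{j_s\ :\ \log|\chi_s|_{N^\pm}>\tau\}.$$
In passing from $W_N^-$ to $W_N^+$ some positive numbers enter and some
negative numbers leave. Let $l_N(\tau)$ be the number of those which leave.

For a vertex $v$, let $U_v(\tau)$ be the span of the leading terms of all
$\chi\in M$ with $\log|\chi|_v>\tau$. Then $W^\pm_N(\tau)$ is the set of
exponents of $U_{N^\pm}(\tau)$ in the direction of $N$. By
Lemma \ref{gaps}, $W_N^+(\tau)$ does not meet $H_N\cup\{0\}$. Hence neither
does $W_N^-(\tau)$.

An element of $M$ which is integral at all vertices is zero. The image of
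$M$ at the root has length $\int_0^\infty\dim U_{\rm root}(\tau)d\tau$. The
elements which are integral at $N^+$ have at $N^-$ an image of length
$\int_0^\infty l_N(\tau)d\tau$. Imposing integrality at one vertex after
another, starting from the root, we get
\begin{equation}\label{lenM}
\len M\le\int_0^\infty\Big(\dim U_{\rm root}(\tau)+\sum_Nl_N(\tau)\Big)d\tau .
\end{equation}

Fix $\tau$. Let $\Phi_N=\phi$ if $k_N\le3$ and $\Phi_N=\Phi$ otherwise. We
claim that
\begin{equation}\label{step}
\Phi_N(W_N^-)\le\sum_{N'^+=N^-}\Phi_{N'}(W_{N'}^+),\qquad
7\dim U_{\rm root}\le\sum_{N'^+={\rm root}}\Phi_{N'}(W^+_{N'}).
\end{equation}
Suppose that $k_N\le3$. Then the first sum has at most one term. If it has
none, $U_{N^-}$ consists of polynomials and all its exponents are at least
6. If it has one, $U_{N^-}$ consists of Laurent polynomials. So the $s$-th
smallest element of $W_N^-$ is at least the $s$-th smallest element of
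$W_{N'}^+$. By induction from the leaves all these exponents are positive.
Since $w_j$ is non-increasing, the inequality follows. If $k_N\ge4$, it
follows from Lemma \ref{vertex} and \eqref{compare}. The same argument
applies at the root. There all exponents at infinity are negative, so
$\Phi(W_\infty)=7\dim U_{\rm root}$.

Adding the inequalities \eqref{step}, we obtain
$$7\dim U_{\rm root}\le\sum_N\big(\Phi_N(W_N^+)-\Phi_N(W_N^-)\big).$$
By Lemma \ref{insert}, the term for $N$ is at most $-7l_N$ plus a sum over
the entering numbers $j$. The summand is $(\gamma-j)_+$ if $k_N\ge4$ and
$w_j$ if $k_N\le3$. A given $j$ enters only if $j\notin H_N$, and only for
$\tau$ in an interval of length at most $j\ell_N$. Integrating over $\tau$
and using \eqref{lenM}, we get $7\len M\le7\sum Q_N\ell_N$.
\end{proof}

\section{The canonical class}\label{canonical}
We show that $A(E)\ge1$, with strict inequality on the boundary, and deduce
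Theorem \ref{main}.

\subsection{Numerical estimates}
\begin{lem}\label{numbers}
If $n$ is large enough, then for every edge $o_N>k_N$ and
$$o_N-Q_N>\begin{cases}
k_N/3,&k_N=2,3,\\ 2,&k_N=4,5,\\ k_N,&k_N\ge6.\end{cases}$$
\end{lem}
\begin{proof}
We claim that $\psi\ge-2.2$ and $\psi-R/7\ge-6.5$ for all types. Put
$w=2a+b$. For $w\le8$ see \eqref{table}. Let $w\ge9$. Then
$$5\psi=3w^2-25w+47+b^2-5b\ge3w^2-25w+41 .$$
The set \eqref{gamma} formed with $w+1$ contains the five distinct numbers
$1$, $2$, $\max(a,b)$, $a+b$, $w$. Hence $\gamma\le\min(w,12)$. Also
$R\le(\gamma^3-\gamma)/6$. For $w=9,10,11$ and $w\ge12$ we get
respectively $5\psi\ge59,91,129,173$ and $R\le120,165,220,286$. The claim
follows.

Next, $\psi-R'/7\ge-3.3$ for the first four types of the table, and
$\psi-R'/7\ge-5.5$ for the first six. For fixed $k=k_N$ and $n\to\infty$
the number $\frac{11}5\kappa_N$ tends to $2.2k$. So for $k=2,3,4,5$ our
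lower bounds for $o_N-Q_N$ tend to $1.1$, $1.1$, $2.3$, $4.5$. The lower
bounds for $o_N$ tend to $2.2(k-1)>k$.

Finally, $\frac{11}5\kappa_N-k$ is a concave function of $k$. At $k=6$ it
tends to $7.2$, and at $k=n/2$ it exceeds $n/20$. So for large $n$ it
exceeds $6.5$ on the whole interval $[6,n/2]$.
\end{proof}

In particular, Propositions \ref{first} and \ref{second} give
\begin{equation}\label{bound}
A(E)\ge\sum(o_N-Q_N)\ell_N\ge\tfrac13\sum k_N\ell_N .
\end{equation}
The points $z_i$ are not ordered, so the lengths of edges may be small
fractions. To deal with this we use the monodromy around $E$.

\subsection{Monodromy}
Let $\sigma$ be the automorphism $t^\ell\mapsto e^{2\pi\sqrt{-1}\,\ell}t^\ell$ of
$F$ over $K$. In a coordinate defined over $K$ it permutes the $z_i$. It
acts on $\Gamma$ and fixes the root. Let $r$ be $n$ minus the number of its
orbits on the $z_i$.

\begin{lem}\label{age}
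For large $n$ we have $A(E)\ge r/4-14-23\sum k_N\ell_N$.
\end{lem}
\begin{proof}
Define $L$ by \eqref{L} using only the root and the original vertices of
$\Gamma$. Lemma \ref{inL} remains valid, and
$\len\mc N\le\sum S_N\ell_N$. This lattice is defined over a finite
extension of $K$ and is stable under $\sigma$. By averaging, we choose the
representatives of the $\ep_{D_s}$ in $L$ to be $K$-rational.

Consider the lattices $L_0=\bigoplus t^{7d_{v(i)}}O$ and $L_1=L_0+p(L)$ in
$\bigoplus\Theta^7_{z_i}$. The class of $p(\ep)$ modulo $L_0$ is determined
by the element of $\mc N$ in \eqref{L}. So
$\len(L_1/L_0)\le\sum S_N\ell_N$. Both lattices are stable under $\sigma$,
hence come from norms on the space of $K$-rational vectors. Choose a common
orthogonal $K$-basis. In the corresponding coordinates $\xi_1,\dots,\xi_n$,
$$L_0=\{\ord\xi_j\ge\nu_j\},\qquad
L_1=\{\ord\xi_j\ge\nu_j-\epsilon_j\},\qquad
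\sum\epsilon_j\le\sum S_N\ell_N,$$
with $\epsilon_j\ge0$.

Let $\|\nu\|$ be the distance from $\nu$ to $\Z$. An orbit of $m$ points
contributes a copy of $K(t^{1/m})$ to the space of $K$-rational vectors.
So it contributes a coset of $\frac1m\Z/\Z$ to the multiset of the $\nu_j$
modulo $\Z$. The sum of $\|\nu\|$ over such a coset is at least $(m-1)/4$.
Hence $\sum\|\nu_j\|\ge r/4$.

Let $L_2$ be the $O$-span of the $K$-rational vectors of $L_1$. It is given
by $\ord\xi_j\ge\lceil\nu_j-\epsilon_j\rceil$, and
$\lceil\nu_j-\epsilon_j\rceil\ge\nu_j+\|\nu_j\|-2\epsilon_j$. So on $L_2$
the form $p_1\wedge\dots\wedge p_n$ has order at least
$\sum(7k_N-2S_N)\ell_N+r/4$.

The map $p$ sends the representatives of the $\ep_{D_s}$ to $L_2$. It sends
the 14 basis vectors of $\theta(\g_{\rm root})$ to $L_1\subset t^{-1}L_2$.
The polynomial parts of all these sections are integral. The Laplace
expansion of $\vol$ now gives
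$$A(E)\ge\sum(o_N-15-S_N)\ell_N+r/4-14 .$$
It remains to note that $o_N>0$, $15\le8k_N$ and
$S_N\le6(k_N+3)\le15k_N$.
\end{proof}

\begin{prop}\label{discrepancy}
If $n$ is large enough, then $A(E)\ge1$ for every $E$, and $A(E)>1$ if
$\Gamma$ is not a point.
\end{prop}
\begin{proof}
In this proof edges and vertices are those of $\Gamma$ before the
subdivision, with the root counted as a vertex. We use a coordinate
defined over $K$. A disc of $\Gamma$ which is stable under $\sigma$ has a
center in $K$, obtained by averaging. If its radius is $|t^\ell|$, then
$\sigma$ rotates its directions by $e^{2\pi\sqrt{-1}\,\ell}$.

Suppose first that the rotation at the root is non-trivial, and that
$A(E)\le1$. By \eqref{bound}, $\sum k_N\ell_N\le3$. By Lemma \ref{age}, $r$
is then bounded by an absolute constant. So is the order $m$ of the
permutation of the $z_i$. At most $2r$ of the points are moved, and the
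other points lie in the two fixed directions. Hence there is an edge at the
root with $k_N\ge n/2-r$. Its length lies in $\frac1{2m}\Z$, because the
edge lengths of the stable tree are orders of cross-ratios of the $z_i$.
For large $n$ this contradicts $\sum k_N\ell_N\le3$.

Now suppose that the rotation at the root is trivial. Then our coordinate
$x$ can be chosen over $K$. If $\Gamma$ is a point, the frame at the root
can be chosen over $K$ too, and we normalize it to be $1$. Then $D_0Y$ is
divisible by $t$, so $\ep_{D_0}\in tL$ and $A(E)\ge1$.

Otherwise, every edge $N$ at the root is fixed by $\sigma$. Let $m_N$ be
the order of the rotation at $N^-$. Then $\ell_N\ge1/m_N$ and $m_N\le k_N$.
We apply Lemma \ref{numbers} in three cases.

If $\Gamma$ is a segment, then $C=0$ and $A(E)\ge\sum o_N\ell_N>1$.

If there are at least three edges at the root, then each of them
contributes more than $1/3$ to the middle sum in \eqref{bound}.

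In the remaining case, for some edge $N$ at the root the disc $N^-$
contains two disjoint vertex discs. So $k_N\ge4$. If $k_N\ge6$, this edge
contributes more than $k_N/m_N\ge1$. If $k_N$ is 4 or 5, then $m_N\le2$.
Indeed, otherwise at least three directions at $N^-$ would contain one
point each, leaving no room for the two discs. So again this edge
contributes more than 1.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The dimension was computed in Lemma \ref{tangent}. Choose a smooth
projective model $\widetilde{\mc M}$ with a morphism
$\pi:\widetilde{\mc M}\to\overline M_{0,n}/S_n$, such that the poles of
$\alpha$ lie in a divisor with simple normal crossings. By
Lemma \ref{residue}, $\alpha$ is a logarithmic form. The residue sequence
shows that $\sum_E(\Res_E\alpha)E$ is zero in cohomology. Therefore we have
a numerical equivalence
$$K_{\widetilde{\mc M}}\equiv\sum_E\big(A(E)-1\big)E .$$
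By Proposition \ref{discrepancy} the right hand side is effective, and its
support contains the preimage of the boundary of $\overline M_{0,n}/S_n$.
This boundary is a big divisor, since its complement is affine. The map
$\pi$ is generically finite. Hence $K_{\widetilde{\mc M}}$ is big. \qed

\subsection{The Hilbert--Cartan equation}
Let $Q^5\subset\Pb^6$ be the closed orbit of $G$. Cartan's distribution on
$Q^5$ is the invariant field of 2-planes given by the roots $-\beta_1$ and
$-\beta_1-\beta_2$.

\begin{cor}
For all sufficiently large $d$, the variety of maps $\Pb^1\to Q^5$ of
degree $d$ which are tangent to Cartan's distribution has an irreducible
component of dimension $d+8$ whose quotient by $G\times PGL_2$ is of
general type. This component is not unirational. Its general member is an
immersion which spans $\Pb^6$.
\end{cor}
\begin{proof}
Put $n=d-6$. Project the curves $gYB$, where $g\in G$ and $Y$ comes from
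$\mc Y$, to $Q^5$. We get a family of dimension $n+14=d+8$ which consists
of immersions of degree $d$ tangent to the distribution and spanning
$\Pb^6$. Its quotient is $\mc M$.

Consider a small deformation of such a curve which is tangent to the
distribution. Its tangent lines lift it to $G/B$, and the lift is tangent
to the sum of the simple root directions. So it comes from an oper. By
semicontinuity and the Pl\"ucker formula, this oper again has $n$ points of
type $(1,2)$ and all other points of type $(1,1)$. By the first statement
of Lemma \ref{tangent}, a family of such opers has dimension at most
$\dim\mc V+3=n+14$. Hence our family is dense in an irreducible component.
This component dominates $\mc M$, so it is not unirational.
\end{proof}

\end{document}
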